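\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\p}{\partial}
\newcommand{\NR}{N_{\rm R}}
\newcommand{\NL}{N_{\rm L}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\emph{Step #1.}}
\DeclareMathOperator{\sgn}{sgn}
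\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The duality anomaly and the helicity of photons created by gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantized Maxwell field on four-dimensional globally hyperbolic spacetimes. For compact Cauchy surfaces we prove that the renormalized helicity of any Hadamard state changes by one sixth of the Pontryagin integral. This is a rigorous form of the electromagnetic duality anomaly. It has been argued that the anomaly creates a surplus of photons of one handedness, and we show that it does not. On asymptotically stationary spacetimes with compact Cauchy surface, and on asymptotically flat spacetimes emitting a gravitational wave burst of arbitrary polarization, finitely many photons are created and the two helicities occur in equal numbers. In the compact case the anomaly is carried entirely by the eta invariant of curl and a local term. The proofs combine an operator-theoretic version of the large-time Egorov theorem of Shen--Wrochna with invariant theory and a scaling argument at null infinity.
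\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
A time-dependent gravitational field creates particles. For a chiral fermion it can create more particles than antiparticles, and B\"ar--Strohmaier \cite{BS2,BS} showed that the difference is the index of a Lorentzian Dirac operator. This made the chiral anomaly a theorem. Shen--Wrochna \cite{SW} extended the index theorem to infinite times, by showing that the evolution nearly preserves the positive spectral subspace of the spatial Dirac operator.

Maxwell's equations have a symmetry of the same kind, the duality rotation $F\mapsto F\cos\theta+{*F}\sin\theta$. Its Noether charge is the \emph{helicity} \cite{Calkin,DT}, which in flat space counts right-handed minus left-handed photons. Computations in the physics literature by Dolgov--Khriplovich--Vainshtein--Zakharov \cite{DKVZ}, Reuter \cite{Reuter} and Agullo--del R\'io--Navarro-Salas \cite{ADN1,ADN2} indicate that curvature spoils its conservation in the quantum theory. It was argued in \cite{ADN3} that this anomaly appears as an asymmetric creation of photons. A net circular polarization was then predicted for photons created by sources of circularly polarized gravitational waves \cite{dRetal,dR}.

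This raises two questions. Does the anomaly hold as a theorem about the Lorentzian quantum field? If so, does it measure a difference of photon numbers? The results on Dirac operators do not decide them, because for the Maxwell field the conserved form is indefinite and the current is not gauge invariant. We answer the first question affirmatively and the second negatively.

Throughout, $(M,g)$ is an oriented, time-oriented, globally hyperbolic spacetime of dimension four. Cauchy surfaces are smooth and spacelike, and we work in the sector of vanishing electric and magnetic fluxes, where helicity is defined. By a \emph{vacuum} we mean a pure, quasi-free, duality invariant state, see \S\ref{ss:vacua}.

For a Hadamard state $\omega$ and a compact Cauchy surface $\Sigma$, we define in \S\ref{ss:Q} the renormalized helicity $Q_\omega(\Sigma)$ by covariant point splitting. Let $p_1=-\frac1{8\pi^2}\tr(R\wedge R)$ be the Pontryagin form of $g$. We write $\eta(\Sigma)$ for the eta invariant of ${\rm curl}=*d$ on $\Sigma$, and $K_i=K_{ij}dy^j$ for the second fundamental form.

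\begin{theorem}\label{thm1}
Suppose that $(M,g)$ has compact Cauchy surfaces and that $\omega$ is a Hadamard state. If $M_{12}$ is the region between a Cauchy surface $\Sigma_1$ and a later one $\Sigma_2$, then
\begin{equation}\label{anomaly}
Q_\omega(\Sigma_2)-Q_\omega(\Sigma_1)=\frac16\int_{M_{12}}p_1 .
\end{equation}
If in addition $\omega$ is a vacuum, then on every Cauchy surface
\begin{equation}\label{Qvac}
Q_\omega(\Sigma)=\frac12\,\eta(\Sigma)-\frac1{24\pi^2}\int_\Sigma K_i\wedge d^\nabla K^i .
\end{equation}
\end{theorem}

Up to the orientation convention, $\frac16p_1$ is the density $\frac1{96\pi^2}R_{abcd}{}^*\!R^{abcd}$ found in \cite{ADN2}.

To count photons we need asymptotic regions. Let $M=\rr\times\Sigma$ with $\Sigma$ closed, and
\begin{equation}\label{metric}
g=-c^2dt^2+h_{ij}(dy^i+b^idt)(dy^j+b^jdt),\qquad |b|_h<c .
\end{equation}

\begin{hypothesis}\label{hyp1}
There are $\delta>0$ and $t$-independent data $(c_\pm,b_\pm,h_\pm)$, with $h_\pm$ Riemannian and $|b_\pm|_{h_\pm}<c_\pm$, such that for all $k\geq0$
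\[
\p_t^k(c-c_\pm,\,b-b_\pm,\,h-h_\pm)=O(|t|^{-\delta-k})\quad\text{in }C^\infty(\Sigma)\text{ as }t\to\pm\infty .
\]
\end{hypothesis}

The ends may thus rotate, and the convergence may be of long range. We denote by $\NR$ and $\NL$ the expected numbers of outgoing right- and left-handed photons in the incoming vacuum. The operators $\hat h_{\rm in}$ and $\hat h_{\rm out}$ count right-handed minus left-handed photons in the two Fock representations.

\begin{theorem}\label{thm2}
Under Hypothesis \ref{hyp1} the in and out vacua exist and are Hadamard states. Their Fock representations are unitarily equivalent, and
\begin{equation}\label{balance}
\NR=\NL<\infty,\qquad \hat h_{\rm out}=\hat h_{\rm in}.
\end{equation}
If $b_\pm=0$, then in both vacua $Q_\omega(\{t\}\times\Sigma)\to\frac12\eta(\Sigma,h_\pm)$ as $t\to\pm\infty$.
\end{theorem}

On every $\Sigma$ there are metrics $h_\pm$ with different eta invariants, see \S\ref{ss:proofs}. The integrated anomaly is then non-zero, and yet no net photon helicity is produced.

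The predictions of \cite{dRetal,dR} concern radiation through null infinity, which requires a separate analysis. Let $g_0=-dt^2+h_{\mathbb S^3}$ on $\rr\times\mathbb S^3$, and let $\vartheta\in[0,\pi]$ be the polar angle. Minkowski space is the diamond $\{|t|+\vartheta<\pi\}$ with metric $(\cos t+\cos\vartheta)^{-2}g_0$. We put $x=\pi-t-\vartheta$, so that $\{x=0\}$ consists of future null infinity $\scri^+$ and the two points $i^0$, $i^+$.

\begin{hypothesis}\label{hyp2}
The spacetime is the same diamond with metric $(\cos t+\cos\vartheta)^{-2}g$. Here $g=g_0+\gamma$ is a smooth metric of the form \eqref{metric} on $\rr\times\mathbb S^3$ such that:
\begin{enumerate}
\item $\supp\gamma$ is a compact subset of $\{t-\vartheta>-\pi\}\setminus\{i^+\}$;
\item $\gamma=0$ on $\scri^+$, and $x^{-1}\gamma(n,V)=0$ on $\scri^+$ whenever $n$ is tangent to the null generators and $V$ is tangent to $\scri^+$.
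\end{enumerate}
\end{hypothesis}

Condition (2) holds for metrics with Bondi--Sachs fall-off. For example, one can add to the Minkowski metric a term $rC_{AB}(u,y)dy^Ady^B$, cut off to large $r$. Here $u$ is retarded time, $y\in\mathbb S^2$, and the wave profile $C_{AB}$ is any smooth tensor with compact support in $u$. In particular the wave can have a net circular polarization.

\begin{theorem}\label{thm3}
Under Hypothesis \ref{hyp2}, the Fock representations of the vacua at past and future null infinity are unitarily equivalent, and \eqref{balance} holds.
\end{theorem}

\begin{remark}
The metric is a prescribed background, and no Einstein equation or energy condition is imposed. Hypothesis \ref{hyp2} makes it flat near $i^0$ and $i^\pm$. We do not treat horizons, through which one photon of a pair can be lost.
\end{remark}

\subsection{Plan of the proofs}
The idea taken from \cite{SW} is to correct the instantaneous spectral projections, order by order, until the evolution preserves them up to a smoothing error that is integrable in time. The off-diagonal blocks of the scattering operator are then smoothing, and the net particle production is the index of a diagonal block. We proceed as follows.
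\begin{enumerate}
\item In \S\ref{sec2} we write Maxwell's equations as $\p_t\psi=-iH(t)\psi$ on exact two-forms. Helicity is a conserved indefinite form, and the two helicities play the roles of particle and antiparticle.
\item In \S\ref{sec3} we prove the Egorov type statement, Proposition \ref{key}. As $H(t)$ is elliptic only on the constraint space, we use resolvent integrals in place of the symbolic calculus of \cite{SW}. Indefiniteness forces the diagonal blocks to be invertible (Appendix \ref{app}), so the index vanishes.
\item In \S\ref{sec4} we show that the divergence of the renormalized helicity current is a universal multiple of $p_1$, and that $Q_\omega=\frac12\eta+\NR-\NL$ in ultrastatic regions. The vanishing of the index and the signature theorem then fix the multiple.
\item In \S\ref{sec5} we decompose the gravitational wave dyadically near $\scri^+$. After rescaling, the piece at distance $\mu^{-1}$ from $\scri^+$ contributes $O(\mu^{-1/2})$ to the Hilbert--Schmidt norm of the off-diagonal block.
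\end{enumerate}

\subsection{Bibliographical remarks}
Theorems \ref{thm1} and \ref{thm2} are the counterparts for photons of \cite{BS2}. The Lorentzian local index theorem of \cite{BS3} covers the odd signature operator, but does not concern the helicity of the quantized Maxwell field.

The closest precursor of our negative answer is Gibbons' observation \cite{Gibbons} that photon modes, unlike neutrino modes, undergo no level crossing. The algebra in Appendix \ref{app} is classical \cite{Shale,Berezin}, see also \cite{DS}. Our contribution is to prove that the photon numbers are finite in the two settings above, so that this algebra determines their difference, and to relate them exactly to the renormalized charge.

The recursion in \S\ref{sec3} comes from adiabatic theory, see Nenciu \cite{Nenciu}. The Hadamard property of in and out states was proved for Klein--Gordon fields by G\'erard--Wrochna \cite{GW} and for Dirac fields by G\'erard--Stoskopf \cite{GS}. Finiteness of particle creation for compactly supported perturbations goes back to Dimock \cite{Dimock} and Wald \cite{Wald}. Our Hadamard condition follows Fewster--Pfenning \cite{FP}, and we use the deformation argument of Fulling--Narcowich--Wald \cite{FNW}. A point-splitting formula for the eta invariant of curl, closely related to Step 1 of Proposition \ref{static}, is due to Capoferri--Vassiliev \cite{CV}. The rescaling in \S\ref{sec5} is that of Penrose's plane wave limit \cite{Penrose}.

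\section{The Maxwell field in Lorentzian signature}\label{sec2}

\subsection{Geometric setup}
Let $(M,g)$ have a compact Cauchy surface $\Sigma$, oriented so that $dt\wedge{\rm vol}_\Sigma$ is positive. On two-forms the Hodge star is conformally invariant and $**=-1$. A real two-form $F$ solves $dF=d{*F}=0$ if and only if
\[
\cF=2^{-1/2}(F-i{*F})
\]
is closed. Note that $*\cF=i\cF$, and that duality rotations multiply $\cF$ by a phase.

By a \emph{solution} we mean a smooth exact two-form $\cF=d\cA$ with $*\cF=i\cF$. Exactness expresses the vanishing of the fluxes. The \emph{helicity form} is
\[
q(\cF,\cF')=\int_\Sigma\overline{\cA}\wedge\cF' .
\]
By Stokes' theorem it is Hermitian and independent of the choice of $\cA$. It is also independent of $\Sigma$, because $\overline{\cF}\wedge\cF'=0$. If $F=dA$ and $*F=d\tilde A$, then
\begin{equation}\label{classical}
q(\cF,\cF)=\frac12\int_\Sigma\big(A\wedge dA+\tilde A\wedge d\tilde A\big).
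\end{equation}

\subsection{Reduction to an evolutionary equation}
Let $g$ be as in \eqref{metric}. This form says that the slices are spacelike and $\p_t$ is timelike, which is a convex condition on $g$.

Let $\psi(t)$ be the pull-back of $\cF$ to $\{t\}\times\Sigma$. The condition $*\cF=i\cF$ means that the contraction of $\cF$ with the unit normal $c^{-1}(\p_t-b)$ restricts to $-i*_h\psi$. Hence
\[
\cF=\psi-i\,dt\wedge\varepsilon\psi,\qquad \varepsilon(t):=c*_h+\,i\,\iota_b ,
\]
and $d\cF=0$ becomes $d\psi=0$ together with
\begin{equation}\label{evol}
\p_t\psi=-iH(t)\psi,\qquad H(t):=d\circ\varepsilon(t).
\end{equation}
The form $\bar\psi\wedge\varepsilon\psi'$ is pointwise Hermitian, and $\bar\psi\wedge\varepsilon\psi\geq(c-|b|_h)|\psi|_h^2\,{\rm vol}_h$. Thus \eqref{evol} is a symmetric hyperbolic system for the scalar product
\[
(\psi|\psi')_t=\int_\Sigma\bar\psi\wedge\varepsilon(t)\psi' .
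\]

Let $\cE^s$ be the space of exact complex two-forms on $\Sigma$ of Sobolev class $H^s$, with norm $\|\cdot\|_s$. These spaces form an interpolation scale, being the ranges of a Hodge projection. The propagator $U(t,t')$ of \eqref{evol} preserves $\cE^\infty$, which we identify with the space of solutions. On Cauchy data $q$ does not involve the metric. It identifies $\cE^{-1-s}$ with the antidual of $\cE^s$, and
\begin{equation}\label{qH}
q(\psi,H(t)\psi')=(\psi|\psi')_t .
\end{equation}

The energy estimate bounds the evolution between any two Cauchy surfaces on $\cE^0$. By conservation of $q$ the evolution is then bounded on $\cE^{-1}$, and by interpolation on
\[
\cK:=\cE^{-1/2}.
\]

\subsection{Vacua and photon numbers}\label{ss:vacua}
The field algebra is generated by elements $\Psi(f)$, antilinear in $f\in\cE^\infty$, with
\[
[\Psi(f),\Psi(f')^*]=q(f,f'),\qquad[\Psi(f),\Psi(f')]=0 .
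\]
The quantum field $\hat\cF$ is defined by $\Psi(f)=q(f,\hat\cF)$, and $\hat F=2^{-1/2}(\hat\cF+\hat\cF^*)$. Duality acts by $\Psi\mapsto e^{i\theta}\Psi$.

\begin{definition}
A \emph{polarization} is a bounded involution $S$ of $\cK$ such that $q(\cdot,S\,\cdot)$ is a scalar product defining the topology of $\cK$. We set $\Pi^\pm=\frac12(1\pm S)$ and $\cK^\pm=\Pi^\pm\cK$. The associated \emph{vacuum} is the quasi-free state with
\[
\omega(\Psi(f)\Psi(f')^*)=q(f,\Pi^+f'),\qquad\omega(\Psi(f)\Psi(f'))=0 .
\]
\end{definition}

In the Fock representation, $\Psi(f)$ annihilates a right-handed photon if $f\in\cK^+$ and creates a left-handed one if $f\in\cK^-$. The difference $\hat h$ of the two number operators generates the duality rotations.

Given polarizations $S_1,S_2$ and orthonormal bases $(f_j^\pm)$ of $\cK_2^\pm$, the expected numbers of $S_2$-photons in the $S_1$-vacuum are
\begin{equation}\label{numbers}
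\NR=-\sum_jq(f_j^+,\Pi_1^-f_j^+),\qquad\NL=\sum_jq(f_j^-,\Pi_1^+f_j^-).
\end{equation}

Suppose that $g=-dt^2+h$ is ultrastatic. Let $(e_j)$ be a real orthonormal basis of coexact one-forms with $*_hde_j=\lambda_je_j$. Writing $F=d\sum_j\xi_j(t)e_j$ and $\pi_j=\dot\xi_j$, we have on $\Sigma$
\begin{equation}\label{modes}
F=d\sum_j\xi_je_j,\qquad *F=-d\sum_j\lambda_j^{-1}\pi_je_j .
\end{equation}
The commutation relations become $[\xi_j,\pi_k]=i\delta_{jk}$. The polarization $\sgn H$ gives the ground state of these oscillators, which we call the \emph{static vacuum}. The $j$-th mode has helicity $\sgn\lambda_j$, and we denote its number operator by $\hat n_j$.

\section{Evolution and scattering}\label{sec3}

In this section we assume Hypothesis \ref{hyp1}.

\subsection{The propagator}

\begin{lemma}\label{prop}
For all $s\in\rr$ the following hold uniformly in $t,t'\in\rr$.
\begin{enumerate}
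\item $H(t):\cE^{s+1}\to\cE^s$ is boundedly invertible. It is self-adjoint on $\cE^0$ for $(\cdot|\cdot)_t$, and $\||H(t)|^s\psi\|_0\asymp\|\psi\|_s$.
\item $U(t,t')$ is bounded on $\cE^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\psi\mapsto(d\varepsilon\psi,d\psi)$ has injective principal symbol. Indeed, if $\zeta\wedge\varepsilon\psi=0$ and $\zeta\wedge\psi=0$ for a real covector $\zeta\neq0$, then $\varepsilon\psi$ is a multiple of $\zeta$, so $\bar\psi\wedge\varepsilon\psi=0$. Hence $H:\cE^{s+1}\to\cE^s$ has closed range and smooth kernel, and the kernel is trivial by \eqref{qH}.

This applies to every $\varepsilon$ on the segment from $\varepsilon(t)$ to $*_h$. Since $d*_h$ is onto by Hodge theory, so is $H(t)$, by constancy of the semi-Fredholm index. The bounds are uniform because $H$ is norm continuous on $[-\infty,+\infty]$.

By \eqref{qH}, $(\psi|H\psi')_t=q(H\psi,H\psi')$ is Hermitian. A symmetric bijective operator is self-adjoint. The norm equivalence is now clear for integer $s$, and follows for all $s$ by interpolation.

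For a solution $\psi$ and $k\in\mathbb Z$, self-adjointness gives
\[
\big|\p_t(H^k\psi|H^k\psi)_t\big|\leq C\jap t^{-1-\delta}\|\psi\|_k^2 ,
\]
since only the derivatives of $\varepsilon$ and of $H^k$ contribute. Gronwall's lemma and interpolation prove (2).
\end{proof}

\subsection{Time-dependent operator classes}
Let $\cO^{m,\ell}$ be the space of smooth families $B(t)$ of operators on $\cE^\infty$ such that
\[
\|\p_t^kB(t)\|_{\cE^s\to\cE^{s-m-\rho}}\leq C_{k,s,\rho}\jap t^{\ell-k}\quad\text{for all }k\geq0,\ s\in\rr,\ \rho>0 .
\]
Both indices add under composition. We abbreviate $\cO^m=\cO^{m,-1-\delta}$, so that $H\in\cO^{1,0}$ and $\p_tH\in\cO^1$. Let $S(t)=\sgn H(t)$.

\begin{lemma}\label{sylv}
We have $S\in\cO^{0,0}$ and $\p_tS\in\cO^0$. If $B\in\cO^m$ anticommutes with $S$, there is $Z\in\cO^{m-1}$ anticommuting with $S$ such that $[H,Z]=B$.
\end{lemma}

\begin{proof}
For $z\in\rr$ let $G(z)=(H-iz)^{-1}$. Lemma \ref{prop} and the spectral theorem give
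\[
\|G(z)\|_{\cE^s\to\cE^{s+a}}\leq C\jap z^{a-1}\quad(0\leq a\leq1),\qquad S=\frac1\pi\lim_{L\to\infty}\int_{-L}^LG(z)\,dz ,
\]
where the limit is strong on each $\cE^s$. Define
\[
\cI(B)=\frac1{2\pi}\int_\rr G(z)BG(z)\,dz .
\]

Any time derivative of the integrand is a sum of products that begin and end with $G(z)$. Between these stand one derivative of $B$, possibly of order zero, and factors $(\p_t^jH)G(z)$ or $G(z)\p_t^jH$. Such a factor is $O(\jap t^{-j})$ on each $\cE^s$, uniformly in $z$. We use $a=\frac12(1-\rho)$ for the two outer resolvents. This gains $1-\rho$ derivatives and leaves the integrable weight $\jap z^{-1-\rho}$. Hence $\cI$ maps $\cO^m$ to $\cO^{m-1}$.

In particular $\p_tS=-2\cI(\p_tH)\in\cO^0$. Since $S$ is uniformly bounded on each $\cE^s$, we get $S\in\cO^{0,0}$. Finally, $[H,GBG]=BG-GB$ gives $[H,\cI(B)]=\frac12[B,S]$. So $Z=\cI(BS)$ has the required properties.
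\end{proof}

\subsection{Large-time evolution of spectral projections}

\begin{proposition}\label{key}
The limits
\[
S_{\rm out/in}=\lim_{t\to\pm\infty}U(0,t)S(t)U(t,0)
\]
exist in operator norm on each $\cE^s$ and are polarizations. The difference $S_{\rm out}-S_{\rm in}$ is smoothing, that is, bounded from $\cE^s$ to $\cE^{s'}$ for all $s,s'$.
\end{proposition}

The \emph{in} and \emph{out vacua} are by definition those of $S_{\rm in}$ and $S_{\rm out}$.

\begin{proof}
\step1 Let $\cD=\p_t+i[H,\cdot\,]$. It is a derivation and maps $\cO^m$ to $\cO^{m+1}$. We construct $S_n$, $n\geq0$, such that
\begin{equation}\label{induction}
S_n-S\in\cO^{-1},\qquad S_n^2-1\in\cO^{-n-1},\qquad\cD S_n\in\cO^{-n}.
\end{equation}
By Lemma \ref{sylv} we can take $S_0=S$.

Given $S_n$, put $Y=S_n^2-1$ and $S'=S_n(1-\frac12Y)$. Then $S'-S\in\cO^{-1}$ and
\[
S'^2-1=-\tfrac34Y^2+\tfrac14Y^3\in\cO^{-n-2}.
\]
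As $S'$ is a polynomial in $S_n$, the operator $E=\cD S'$ lies in $\cO^{-n}$. Moreover $S'E+ES'=\cD(S'^2-1)\in\cO^{-n-1}$, and so $SE+ES\in\cO^{-n-1}$. Therefore $E$ agrees modulo $\cO^{-n-1}$ with $E'=\frac12(E-SES)$, which anticommutes with $S$.

By Lemma \ref{sylv} there is $Z\in\cO^{-n-1}$ anticommuting with $S$ such that $i[H,Z]=-E'$. For $S_{n+1}=S'+Z$ we find
\begin{align*}
\cD S_{n+1}&=E-E'+\p_tZ\in\cO^{-n-1},\\
S_{n+1}^2-1&=(S'^2-1)+(S'-S)Z+Z(S'-S)+Z^2\in\cO^{-n-2}.
\end{align*}
This completes the induction.

\step2 We have
\[
\p_t\big(U(0,t)S_n(t)U(t,0)\big)=U(0,t)(\cD S_n)(t)U(t,0).
\]
By \eqref{induction} and Lemma \ref{prop}, the right-hand side is integrable in the norm of maps $\cE^s\to\cE^{s+n-1}$. Also $S_n(t)-S(t)\to0$ in norm on $\cE^s$. Hence the limits exist, and for every $n\geq1$
\[
S_{\rm out}-S_{\rm in}=\int_\rr U(0,t)(\cD S_n)(t)U(t,0)\,dt .
\]
The left-hand side does not depend on $n$, so it is smoothing.

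The limits are involutions. By \eqref{qH}, $q(\psi,S(t)\psi)=(\psi\,|\,|H(t)|^{-1}\psi)_t\asymp\|\psi\|^2_{-1/2}$ uniformly in $t$. Since $U$ preserves $q$ and is uniformly bounded on $\cK$, the limits are polarizations.
\end{proof}

\section{The anomaly}\label{sec4}

In this section $(M,g)$ is any spacetime with compact Cauchy surfaces.

\subsection{Preliminaries on Hadamard states}\label{ss:had}
For a double form on $M\times M$, the symbols $d,*$ act on the first variable and $d',*'$ on the second. Square brackets denote restriction to the diagonal followed by the wedge product, so that $[\alpha\otimes\beta]=\alpha\wedge\beta$.

Let $\Box=dd^*+d^*d$, and let $\sigma$ be half the squared geodesic distance. Let $V_k$ be the Hadamard coefficients of $\Box$ on one-forms, normalized as heat kernel coefficients and viewed as double one-forms. Near the diagonal the Hadamard parametrix of order $n$ is
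\begin{equation}\label{param}
\sH=\frac1{8\pi^2}\Big(\frac{V_0}{\sigma_+}+\mathsf v\log\sigma_+\Big),\qquad\mathsf v=\sum_{k=1}^n\frac{(-1)^k}{2^k(k-1)!}V_k\sigma^{k-1},
\end{equation}
where $\sigma_+=\sigma+i0(t-t')$. For a constant $\mu>0$ we have
\begin{equation}\label{scaling}
\sH_{\mu g}=\sH_g+(8\pi^2)^{-1}\,\mathsf v\log\mu .
\end{equation}

We use the following facts about bisolutions $w$ of $\Box$ of \emph{Hadamard form}, see \cite[\S5]{SV} and \cite{FP}.
\begin{enumerate}
\item[(H1)] For every $k$, $w-\sH$ is $C^k$ near the diagonal once $n$ is large enough. Two such bisolutions differ by a smooth kernel.
\item[(H2)] A bisolution of Hadamard form near a Cauchy surface is of Hadamard form everywhere.
\item[(H3)] In the ultrastatic case, let $w^{(p)}$ be the kernel of $\frac12\Delta^{-1/2}e^{-i(t-t')\sqrt\Delta}$ on $p$-forms on $\Sigma$, with zero modes omitted. Then $w^{(1)}-w^{(0)}dt\otimes dt'$ is of Hadamard form.
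\end{enumerate}

We also use Gilkey's theorem \cite[\S2]{ABP}.
\begin{enumerate}
\item[(G)] Consider a differential form that is natural under local isometries, and whose components in normal coordinates are universal polynomials in the jets of the metric. Suppose that it is multiplied by $\mu^k$ under $g\mapsto\mu g$. If $k>0$ it vanishes, and if $k=0$ it is a polynomial in the Pontryagin forms.
\end{enumerate}
This is a statement about polynomial maps that are equivariant under the orthogonal group. By complexification it holds in every signature.

\begin{definition}
A \emph{Hadamard potential} is the sum of a bisolution of Hadamard form and a smooth double one-form. A state $\omega$ is \emph{Hadamard} if $\omega(\hat F\otimes\hat F)=dd'w$ for some Hadamard potential $w$.
\end{definition}

If two spacetimes agree near a common Cauchy surface, we \emph{transport} states and bisolutions from one to the other by keeping their Cauchy data. Vacua are transported to vacua.

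\begin{lemma}\label{hadlem}
Hadamard vacua exist, and the static vacuum is one. A state is Hadamard if and only if its two-point function differs from that of a Hadamard vacuum by a smooth kernel. The Hadamard property is preserved by transport and by duality rotations.
\end{lemma}

\begin{proof}
Let $w_0$ be the bisolution in (H3). Take a normalized scalar eigenfunction with $\Delta\phi=\nu^2\phi$, $\nu>0$. The modes $\alpha_1=\nu^{-1}e^{-i\nu t}d\phi$ and $\alpha_0=e^{-i\nu t}\phi\,dt$ satisfy $d\alpha_1=i\,d\alpha_0$, so their contributions to $dd'w_0$ cancel. Only the coexact modes remain. Thus
\[
dd'w_0=\omega_0(\hat F\otimes\hat F)
\]
for the static vacuum $\omega_0$.

Both sides are bisolutions of $\Box$ on two-forms, so this identity survives transport. By (H2), $w_0$ stays of Hadamard form. Any $g$ agrees near a Cauchy surface with a metric that is ultrastatic in the past, so we obtain a Hadamard vacuum $\omega_0$ for $g$.

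By (H1), the two-point functions of Hadamard states differ by smooth kernels. Conversely, suppose that $\varrho=(\omega-\omega_0)(\hat F\otimes\hat F)$ is smooth. It is exact in each variable. On $M\cong\rr\times\Sigma$ define
\[
JF=d_\Sigma^*\Delta^{-1}(F|_{t=0})+\int_0^t\iota_{\p_t}F\,dt' .
\]
This map is continuous on smooth forms, and $dJF=F$ for exact $F$. Hence $w_0+(J\otimes J)\varrho$ is a Hadamard potential for $\omega$.

The last assertion follows from this criterion. Indeed, $\omega_0$ is duality invariant and stays Hadamard under transport, while bisolutions with smooth Cauchy data are smooth.
\end{proof}

\subsection{Renormalized helicity}\label{ss:Q}
Let $\omega$ be Hadamard. By Lemma \ref{hadlem} there are Hadamard potentials $w,\tilde w$ with
\[
dd'w=\omega(\hat F\otimes\hat F),\qquad dd'\tilde w=\omega(*\hat F\otimes*\hat F).
\]
Take $n\geq4$ so large that $w-\sH$ and $\tilde w-\sH$ are $C^2$. The point-split version of \eqref{classical} is
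\[
Q_\omega(\Sigma):=\int_\Sigma j,\qquad j:=\tfrac12\big[d'(w-\sH)\big]+\tfrac12\big[d'(\tilde w-\sH)\big].
\]

This does not depend on the choice of potentials. To see it, expand a smooth double one-form $r$ on $\Sigma\times\Sigma$ in a Hodge eigenbasis. Closed modes drop out of the integral, and
\begin{equation}\label{trace}
\int_\Sigma[d'r]=\sum_j\lambda_j\,r(e_j,e_j).
\end{equation}
If $dd'r=0$, all coefficients $r(e_j,e_k)$ vanish.

By (G) there is no non-zero natural three-form of weight zero. So $j$ is unchanged if one adds to $\sH$ a smooth natural term of weight zero, for instance by changing the length scale in the logarithm.

\begin{proposition}\label{local}
There is a universal constant $\kappa$ such that $dj=\kappa\,p_1$.
\end{proposition}

\begin{proof}
\step1 Let $\sT=(**'-1)dd'\sH$. For a Hadamard vacuum, duality invariance gives $(**'-1)dd'w_0=0$. Hence $\sT=-(**'-1)dd'(w_0-\sH)$ is continuous.

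Put $\varrho=dd'(w-\sH)$. Since $dd'\tilde w=**'dd'w$, we have $dd'(\tilde w-\sH)=**'\varrho+\sT$. Two-forms satisfy $*\alpha\wedge*\beta=-\alpha\wedge\beta$, and $d[d'r]=[dd'r]$ for any $C^2$ double one-form $r$. Therefore
\[
dj=\tfrac12[\varrho]+\tfrac12[**'\varrho]+\tfrac12[\sT]=\tfrac12[\sT].
\]

\step2 At spacelike separation $\sT=\sigma^{-3}T_0+T_1\log\sigma$, with smooth natural double forms $T_0$ and $T_1=(8\pi^2)^{-1}(**'-1)dd'\mathsf v$. Choose normal coordinates at the first point, and let the second point approach it along a spacelike axis, so that $\sigma=r^2/2$. Since $\sT$ has a limit, $T_1$ vanishes on the diagonal, and the limit is the coefficient of $r^0$ in $\sigma^{-3}T_0$. This is a universal polynomial in the jets of $g$.

Every germ of a Lorentzian metric occurs in some spacetime with compact Cauchy surfaces, so $[\sT]$ is defined for all germs. It does not depend on the orientation or the time orientation. It is invariant under $g\mapsto\mu g$ by \eqref{scaling} and the vanishing of $T_1$ on the diagonal. Now apply (G).
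\end{proof}

\subsection{The ultrastatic case}

\begin{proposition}\label{static}
Suppose that $g=-dt^2+h$ is ultrastatic near $\Sigma=\{t=0\}$, and that $\omega$ is Hadamard. Then $\sum_j\omega(\hat n_j)<\infty$ and
\[
Q_\omega(\Sigma)=\tfrac12\eta(\Sigma)+\sum_j\sgn(\lambda_j)\,\omega(\hat n_j).
\]
If $\omega$ is a vacuum, then $Q_\omega(\Sigma)=\frac12\eta(\Sigma)$.
\end{proposition}

\begin{proof}
\step1 Let $\omega=\omega_0$ be the static vacuum, and take $w=\tilde w$ as in (H3). On $\Sigma\times\Sigma$, off the diagonal, $w$ is the kernel of
\[
\tfrac12\Delta^{-1/2}=\frac1{2\sqrt\pi}\int_0^\infty s^{-1/2}\big(e^{-s\Delta}-P_0\big)\,ds ,
\]
where $P_0$ projects onto harmonic one-forms. The $V_k$ restrict to the heat coefficients of $\Delta$, since they solve the same transport equations. By (G), $[d'V_0]=[d'V_1]=0$.

Let $k_s=(4\pi s)^{-3/2}e^{-\sigma/2s}(V_0+sV_1)$. Since $d'\sigma$ vanishes on the diagonal, $[d'k_s]=0$. Elementary integration gives
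\[
\frac1{2\sqrt\pi}\int_0^1s^{-1/2}k_s\,ds=\frac1{8\pi^2}\Big(\frac{V_0}\sigma-\frac12V_1\log\sigma\Big)+\phi_0(\sigma)V_0+\phi_1(\sigma)V_1
\]
with entire functions $\phi_0,\phi_1$. The operation $[d'\,\cdot\,]$ annihilates the last two terms, and also the terms with $k\geq2$ in \eqref{param}. So we may replace $\sH$ by the left-hand side when computing $Q_{\omega_0}$.

By the heat kernel expansion, $e^{-s\Delta}-k_s$ is bounded in $C^1$ near the diagonal for $0<s\leq1$. We can therefore apply $[d'\,\cdot\,]$ under the integral sign. With \eqref{trace} this gives
\[
Q_{\omega_0}(\Sigma)=\frac1{2\sqrt\pi}\int_0^\infty s^{-1/2}\Theta(s)\,ds,\qquad\Theta(s)=\sum_j\lambda_je^{-s\lambda_j^2},
\]
and shows that $\Theta$ is bounded near $s=0$. On the other hand,
\[
\sum_j\sgn(\lambda_j)|\lambda_j|^{-z}=\Gamma\big(\tfrac{z+1}2\big)^{-1}\int_0^\infty s^{(z-1)/2}\Theta(s)\,ds
\]
for large ${\rm Re}\,z$. Continuing to $z=0$ we obtain $Q_{\omega_0}(\Sigma)=\frac12\eta(\Sigma)$.

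\step2 For general $\omega$ the potentials differ from those of $\omega_0$ by smooth kernels. By \eqref{modes}, the diagonal coefficients of these kernels are $(\omega-\omega_0)(\xi_j^2)$ and $\lambda_j^{-2}(\omega-\omega_0)(\pi_j^2)$, so both sequences decrease rapidly. Then \eqref{trace} gives
\[
Q_\omega(\Sigma)-Q_{\omega_0}(\Sigma)=\frac12\sum_j(\omega-\omega_0)\big(\lambda_j\xi_j^2+\lambda_j^{-1}\pi_j^2\big)=\sum_j\sgn(\lambda_j)\,\omega(\hat n_j),
\]
with absolute convergence. If $\omega$ is a vacuum, the last sum vanishes by Lemma \ref{krein}.
\end{proof}

\subsection{The anomaly formula and the photon numbers}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
\step1 We determine $\kappa$. Let $g=-dt^2+h(t)$, with $h(t)=h_\pm$ for $\pm t\geq\frac12$, and let $X=[-1,1]\times\Sigma$. Propositions \ref{local} and \ref{static}, applied to a Hadamard vacuum, give
\[
\kappa\int_Xp_1=\tfrac12\eta(\Sigma,h_+)-\tfrac12\eta(\Sigma,h_-).
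\]
The Levi-Civita connections of $\pm dt^2+h(t)$ agree near $\p X$, so they have the same Pontryagin integral. The signature of $X$ is zero. The Atiyah--Patodi--Singer signature theorem \cite[Thm.~4.14]{APS} therefore reads
\begin{equation}\label{aps}
\frac13\int_Xp_1=\eta(\Sigma,h_+)-\eta(\Sigma,h_-).
\end{equation}
As a function of $h_+$, the left-hand side is a Chern--Simons functional. Its only critical points are the locally conformally flat metrics \cite[\S6]{CS}, so it is not identically zero. Hence $\kappa=\frac16$, and Stokes' theorem gives \eqref{anomaly}.

\step2 Let $\omega$ be a Hadamard vacuum. In Gaussian coordinates near $\Sigma$ we have $g=-dt^2+h(t)$. Transport $\omega$ to a metric $g'$ of the same form which equals $g$ near $t=0$ and equals $g''=-dt^2+h(0)$ for $t\leq-\frac12$. By \eqref{anomaly} and Proposition \ref{static},
\[
Q_\omega(\Sigma)=\frac12\eta(\Sigma)+\frac16\int_{[-1,0]\times\Sigma}p_1(g').
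\]
Let $\Gamma=\nabla'-\nabla''$ be the difference of the two Levi-Civita connections. As $p_1(g'')=0$, the last integral equals
\[
-\frac1{8\pi^2}\int_\Sigma\tr\Big(2\Gamma\wedge R''+\Gamma\wedge d^{\nabla''}\Gamma+\frac23\Gamma\wedge\Gamma\wedge\Gamma\Big).
\]
After pull-back to $\Sigma$, the only non-zero entries of $\Gamma$ are $\Gamma^0{}_i=K_i$ and $\Gamma^i{}_0=K^i$. So the first and third terms are traceless, and the second has trace $2K_i\wedge d^\nabla K^i$. This proves \eqref{Qvac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The two vacua exist by Proposition \ref{key}. The operator $\Pi^-_{\rm in}\Pi^+_{\rm out}=\frac12\Pi^-_{\rm in}(S_{\rm out}-S_{\rm in})$ is smoothing, hence Hilbert--Schmidt on $\cK$. Lemma \ref{krein} gives the unitary equivalence and \eqref{balance}.

Modify $g$ in $\{t\geq1\}$, by a convex combination, so that it is ultrastatic for $t\geq2$. This preserves Hypothesis \ref{hyp1} and $S_{\rm in}$, and the new out vacuum is a transported static vacuum. By Proposition \ref{key}, its two-point function and that of the in vacuum have Cauchy data differing by a smooth kernel. So the in vacuum is Hadamard by Lemma \ref{hadlem}. The out vacuum is treated in the same way.

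If $b_\pm=0$, then $K\to0$ and $h(t)\to h_\pm$ in $C^\infty$. The eta invariant is continuous in the metric by \eqref{aps}. The last assertion now follows from \eqref{Qvac}.
\end{proof}

\section{Scattering at null infinity}\label{sec5}

We now assume Hypothesis \ref{hyp2}. By conformal invariance we can work on $\rr\times\mathbb S^3$. Solutions for $g_0$ are called \emph{free}, and $S_0$ is their static polarization. We recall that the static vacuum restricts to the Minkowski vacuum on the diamond, and hence on each image of the diamond under an isometry of the cylinder \cite{LM}.

\subsection{The scattering operator}
Fix $T>\pi$ with $\supp\gamma\subset\{|t|<T\}$, and identify solutions with their data at $t=-T$. The scattering operator $W$ sends a solution $\cF$ for $g$ to the free field with the same radiation data on $\scri^+$. This means that
\begin{equation}\label{defW}
q(\Phi,W\cF)=\int_{\scri^+}\overline\cA\wedge\cF=q(\Phi,\cF)+\int_{\{x>0\}}\overline\Phi\wedge\cF
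\end{equation}
for all free solutions $\Phi=d\cA$. The second equality is Stokes' theorem.

\begin{lemma}\label{Wlem}
Formula \eqref{defW} defines an isomorphism $W$ of $\cK$ which preserves $q$.
\end{lemma}

\begin{proof}
Let $\chi:\rr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$, the metric $g_n=g_0+\chi(2^nx)\gamma$ is smooth and of the form \eqref{metric}. Since $\gamma=O(|x|)$, the $g_n$ are uniformly Lipschitz and converge uniformly.

The energy estimate bounds their propagators $U_n$ on $\cE^0$, uniformly in $n$. Conservation of $q$ then bounds them on $\cE^{-1}$, and interpolation bounds them on $\cK$. By Duhamel's formula, $U_n-U_m$ has norm $O(\|g_n-g_m\|_\infty)$ as a map $\cE^0\to\cE^{-1}$. By interpolation and density, $U_n(T,-T)$ and its inverse converge strongly on $\cK$. Let $W_n$ be $U_n(T,-T)$ followed by the free evolution back to $t=-T$. Then $W_n$ converges strongly to a $q$-preserving isomorphism.

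It remains to identify the limit. Let $\cF_n$ be the solution for $g_n$ with the same data as $\cF$. By Stokes' theorem,
\begin{equation}\label{Wn}
q(\Phi,W_n\cF)=q(\Phi,\cF)+\int\overline\Phi\wedge\cF_n ,
\end{equation}
and the integrand is supported in $\{x>0\}\cap\supp\gamma$.

Along future-directed $g_0$-causal curves, $x$ is non-increasing. Since $\gamma=O(|x|)$, we have $dx/dt\leq C|x|$ along $g$-causal curves. Hence $x$ has a positive lower bound on the $g$-causal past of any compact subset of $\{x>0\}$. By finite propagation speed, $\cF_n=\cF$ on that subset for large $n$. As $\cF_n$ is bounded in $L^2$ on $\{|t|\leq T\}$, \eqref{Wn} converges to \eqref{defW}.
\end{proof}

The vacua at past and future null infinity are thus given by the polarizations $S_{\rm in}=S_0$ and $S_{\rm out}=W^{-1}S_0W$.

\subsection{The Hilbert--Schmidt estimate}

\begin{proof}[Proof of Theorem \ref{thm3}]
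By Lemmas \ref{Wlem} and \ref{krein} it suffices to show $\NL<\infty$.

\step1 Let $(\Phi_j)$ be the free solutions whose data form an orthonormal basis of eigenmodes of $\cK_0^-$. Let $(\cF_k)$ be the solutions for $g$ whose data form such a basis of $\cK_0^+$. By \eqref{numbers}, $\NL=\sum_{j,k}|q(\Phi_j,W\cF_k)|^2$.

We have $*_{g_0}\overline\Phi_j=-i\overline\Phi_j$ and $*_g\cF_k=i\cF_k$, and the Hodge star is symmetric for the wedge product. So \eqref{defW} gives
\[
q(\Phi_j,W\cF_k)=\beta(1_{\{x>0\}}\Xi)_{jk},\qquad\Xi=\frac1{2i}(*_g-*_{g_0}),
\]
where for a field $V$ of endomorphisms of two-forms we set
\[
\beta(V)_{jk}=\int\overline\Phi_j\wedge V\cF_k .
\]
We must show that $\beta(1_{\{x>0\}}\Xi)\in\ell^2\otimes\ell^2$.

Consider the $\ell^2$-valued distributions $\mathbf G=(\overline\Phi_j)_j$ and $\mathbf F=(\cF_k)_k$. Their Gram kernels are two-point functions:
\[
\sum_j\overline\Phi_j\otimes\Phi_j=\omega_0(\hat\cF^*\otimes\hat\cF),\qquad\sum_k\cF_k\otimes\overline{\cF}_k=\omega_{\rm in}(\hat\cF\otimes\hat\cF^*).
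\]
By Lemma \ref{hadlem}, $\omega_0$ is Hadamard for $g_0$ and $\omega_{\rm in}$ is Hadamard for $g$, on the whole cylinder. Each kernel is thus of the form $\frac12(1\pm i*)(1\mp i*')dd'w$ with $w$ a Hadamard potential.

\step2 Work in a small chart in which a constant vector $\tau$ is future-directed timelike for both metrics. For a smooth matrix-valued $\chi$ with compact support in the chart, there is $m$ such that
\begin{equation}\label{fourier}
\|\widehat{\chi\mathbf F}(\zeta)\|_{\ell^2}\leq C\jap\zeta^m\ \text{ for all }\zeta,\qquad\|\widehat{\chi\mathbf F}(\zeta)\|_{\ell^2}\leq C\jap\zeta^{-m-5}\ \text{ if }\zeta\cdot\tau\geq0 ,
\end{equation}
and the same holds for $\mathbf G$.

Indeed, the squared norm is the Fourier transform at $(\zeta,-\zeta)$ of the localized Gram kernel. The remainder $w-\sH$ is as regular as we wish, by (H1). In normal coordinates centred at the second point, $\sH$ is a finite sum of smooth functions times fixed distributions on Minkowski space. Its order is independent of the truncation. The first covector of each point of its wavefront set is causal and negative on $\tau$. This proves \eqref{fourier}.

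Such Fourier estimates are preserved by changes of variables and by smooth multipliers, with constants depending on finitely many seminorms (see the proof of \cite[Thm.~8.2.4]{H}). So $C$ and $m$ can be chosen uniformly under the following conditions:
\begin{itemize}
\item $\chi$ ranges over a bounded set of test functions with small fixed support;
\item the metric ranges over a $C^\infty$-compact set of metrics for which $\tau$ is timelike;
\item for each $k$, the forms $dd'(w-\sH)$ are bounded in $C^k$ once $n$ is large.
\end{itemize}

For smooth $V$ and scalar $\chi$, Plancherel's formula gives, entry by entry and with form indices suppressed,
\begin{equation}\label{planch}
\beta(\chi^2V)=(2\pi)^{-4}\int\widehat{\chi\mathbf G}(-\zeta)\otimes\widehat{\chi V\mathbf F}(\zeta)\,d\zeta .
\end{equation}
By \eqref{fourier}, the integral converges absolutely in $\ell^2\otimes\ell^2$. Taking $\tau=\p_t$ and a partition of unity, we conclude that $\beta(V)\in\ell^2\otimes\ell^2$ for every smooth, compactly supported $V$.

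\step3 It remains to treat $1_{\{x>0\}}\chi_0\Xi$, where $\chi_0$ is a cutoff supported near a point of $\scri^+$.

The hypersurface $\scri^+$ lies on the future light cone of $i^0$. In a Minkowski diamond whose past null infinity contains $i^0$, it appears as a null hyperplane, with one generator removed. That generator can be chosen freely. So near $\supp\chi_0$ there are Minkowski coordinates $(u,v,y)\in\rr\times\rr\times\rr^2$, with $v$ a positive multiple of $x$, in which
\[
g_0=\Omega^2g_{\rm fl},\qquad g=\Omega^2(g_{\rm fl}+\gamma'),\qquad g_{\rm fl}=du\,dv+dy^2 .
\]
By Hypothesis \ref{hyp2}, $\gamma'_{uu}$ and $\gamma'_{uy}$ are $O(v^2)$, and the other components are $O(v)$.

Use a dyadic partition of unity in $v$. Up to a smooth compactly supported term, $1_{\{x>0\}}\chi_0\Xi$ is a sum of terms $V_\mu$ supported in $\{\frac12\leq\mu v\leq2\}$, where $\mu$ runs over large powers of $2$. We claim that
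\begin{equation}\label{dyadic}
\|\beta(V_\mu)\|^2\leq C\mu^{-1}.
\end{equation}
The entries of $\beta$ can be summed over $\mu$ by dominated convergence, and $\sum_\mu\mu^{-1/2}<\infty$. So \eqref{dyadic} implies the theorem.

\step4 To prove \eqref{dyadic}, pull back all objects by
\[
\varphi_\mu(u,v,y)=(u,\mu^{-1}v,\mu^{-1/2}y).
\]
This does not change $\beta(V_\mu)$. We have $\mu\varphi_\mu^*g_{\rm fl}=g_{\rm fl}$. For bounded $v$, the orders of vanishing of $\gamma'$ give $\mu\varphi_\mu^*\gamma'=O(\mu^{-1})$ with all derivatives. The Hodge star on two-forms is conformally invariant, so $\varphi_\mu^*V_\mu=O(\mu^{-1})$ with all derivatives. Its support lies in the slab
\[
\{|u|\leq C,\ \tfrac12\leq v\leq2,\ |y|\leq C\mu^{1/2}\}.
\]

Choose a partition of unity $\sum_\nu\chi_\nu^2=1$ by translates of one function along a fine lattice, independent of $\mu$. Only $O(\mu)$ of the cells $\supp\chi_\nu$ meet the slab. We check that \eqref{fourier} holds on these cells uniformly in $\mu$ and $\nu$, with $\tau=\p_u-\p_v$.

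For $\varphi_\mu^*\mathbf G$ this is clear. Its Gram kernel is a Minkowski two-point function of field strengths, and is invariant under $\varphi_\mu$ and under translations.

For $\varphi_\mu^*\mathbf F$, consider the metrics $g_\mu=\mu\varphi_\mu^*g$, translated to a fixed cell. They are bounded in $C^\infty$ and conformal to $g_{\rm fl}+O(\mu^{-1})$, with conformal factors bounded below. By \eqref{scaling},
\[
dd'\big(\varphi_\mu^*w-\sH_{g_\mu}\big)=\varphi_\mu^*\,dd'\big(w-\sH_g-(8\pi^2)^{-1}\mathsf v\log\mu\big).
\]
Pull-back by $\varphi_\mu$ multiplies each component of a two-form by at most $\mu^{-1/2}$, and does not enlarge derivatives. So the right-hand side is $O(\mu^{-1}\log\mu)$ in any prescribed $C^k$. The conditions of Step 2 are therefore met.

Let $\beta_\nu$ be the contribution of $\chi_\nu^2\varphi_\mu^*V_\mu$ to $\beta(V_\mu)$. By \eqref{planch}, $\|\beta_\nu\|\leq C\mu^{-1}$.

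If $|\nu-\nu'|$ is large, the two cells are separated mainly in $y$, hence in uniformly spacelike directions. There the Gram kernel of $\mathbf G$ is smooth and homogeneous of degree $-4$. So all its derivatives are $O(|\nu-\nu'|^{-4})$, and
\[
\big|\big\langle\widehat{\chi_\nu\varphi_\mu^*\mathbf G}(\zeta),\widehat{\chi_{\nu'}\varphi_\mu^*\mathbf G}(\zeta')\big\rangle\big|\leq C|\nu-\nu'|^{-4}\jap\zeta^{-m-5}\jap{\zeta'}^{-m-5}.
\]
Insert \eqref{planch} in $\langle\beta_\nu,\beta_{\nu'}\rangle$, and bound the two factors containing $\mathbf F$ by the first estimate in \eqref{fourier}. For all $\nu,\nu'$ we obtain
\[
|\langle\beta_\nu,\beta_{\nu'}\rangle|\leq C\mu^{-2}\jap{\nu-\nu'}^{-4}.
\]
The slab is bounded in $u$ and $v$, so the sum over $\nu'$ is effectively two-dimensional and converges. Summing over the $O(\mu)$ values of $\nu$ gives \eqref{dyadic}.
\end{proof}

\appendix
\section{Pairs of polarizations}\label{app}

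\begin{lemma}\label{krein}
For any two polarizations $S_1,S_2$, the numbers \eqref{numbers} satisfy $\NR=\NL\in[0,\infty]$. If they are finite, the two Fock representations are unitarily equivalent, and $\hat h_1=\hat h_2$ under this equivalence.
\end{lemma}

\begin{proof}
Let $W$ be the identity of $\cK$, viewed as a map from the Hilbert space defined by $S_2$ to the one defined by $S_1$. Denote its blocks by $W^{\alpha\alpha'}:\cK_2^{\alpha'}\to\cK_1^\alpha$. Then $\NR=\|W^{-+}\|^2_{\rm HS}$ and $\NL=\|W^{+-}\|^2_{\rm HS}$.

We have $W^*S_1W=S_2$, and since $W$ is invertible, also $WS_2W^*=S_1$. The upper left entries of these identities are
\[
(W^{++})^*W^{++}=1+(W^{-+})^*W^{-+},\qquad W^{++}(W^{++})^*=1+W^{+-}(W^{+-})^* .
\]
So $W^{++}$ is invertible. Its polar decomposition makes $(W^{-+})^*W^{-+}$ and $W^{+-}(W^{+-})^*$ unitarily equivalent. Taking traces gives $\NR=\NL$.

If these numbers are finite, Shale's theorem \cite{Shale} identifies the two Fock representations. The groups generated by $\hat h_1$ and $\hat h_2$ implement the same automorphisms of an irreducible representation. Hence $\hat h_2=\hat h_1+k$ for a constant $k$. The expectation value in the $S_1$-vacuum gives $k=\NR-\NL=0$.
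\end{proof}

\begin{remark}
When the numbers are finite, the two identities give $\NL-\NR={\rm ind}\,W^{++}$. For Dirac fields $W$ is unitary, and the plus signs on their right-hand sides become minus signs. The diagonal blocks can then have kernels, which is how the non-zero indices of \cite{BS,SW} arise.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN1} I.~Agullo, A.~del R\'io, J.~Navarro-Salas. Electromagnetic duality anomaly in curved spacetimes. \emph{Phys. Rev. Lett.} 118:111301, 2017.

\bibitem{ADN2} I.~Agullo, A.~del R\'io, J.~Navarro-Salas. Classical and quantum aspects of electric-magnetic duality rotations in curved spacetimes. \emph{Phys. Rev. D} 98:125001, 2018.

\bibitem{ADN3} I.~Agullo, A.~del R\'io, J.~Navarro-Salas. On the electric-magnetic duality symmetry: quantum anomaly, optical helicity, and particle creation. \emph{Symmetry} 10:763, 2018.

\bibitem{ABP} M.~F. Atiyah, R.~Bott, V.~K. Patodi. On the he 
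at equation and the index theorem. \emph{Invent. Math.} 19:279--330, 1973.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer. Spectral asymmetry and Riemannian geometry I. \emph{Math. Proc. Cambridge Philos. Soc.} 77:43--69, 1975.

\bibitem{BS2} C.~B\"ar, A.~Strohmaier. A rigorous geometric derivation of the chiral anomaly in curved backgrounds. \emph{Commun. Math. Phys.} 347:703--721, 2016.

\bibitem{BS} C.~B\"ar, A.~Strohmaier. An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary. \emph{Am. J. Math.} 141:1421--1455, 2019.

\bibitem{BS3} C.~B\"ar, A.~Strohmaier. Local index theory for Lorentzian manifolds. arXiv:2012.01364.

\bibitem{Berezin} F.~A. Berezin. \emph{The Method of Second Quantization}. Academic Press, 1966.

\bibitem{Calkin} M.~G. Calkin. An invariance property of the free electromagnetic field. \emph{Am. J. Phys.} 33:958--960, 1965.

\bibitem{CV} M.~Capoferri, D.~Vassiliev. A microlocal pathway to spectral asymmetry: curl and the eta invariant. Preprint, 2025.

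\bibitem{CS} S.-S. Chern, J.~Simons. Characteristic forms and geometric invariants. \emph{Ann. of Math.} 99:48--69, 1974.

\bibitem{dR} A.~del R\'io. Chiral anomalies induced by gravitational waves. \emph{Phys. Rev. D} 104:065012, 2021.

\bibitem{dRetal} A.~del R\'io, N.~Sanchis-Gual, V.~Mewes, I.~Agullo, J.~A. Font, J.~Navarro-Salas. Spontaneous creation of circularly polarized photons in chiral astrophysical systems. \emph{Phys. Rev. Lett.} 124:211301, 2020.

\bibitem{DS} J.~Derezi\'nski, D.~Siemssen. An evolution equation approach to linear quantum field theory. arXiv:1912.10692.

\bibitem{DT} S.~Deser, C.~Teitelboim. Duality transformations of Abelian and non-Abelian gauge fields. \emph{Phys. Rev. D} 13:1592--1597, 1976.

\bibitem{Dimock} J.~Dimock. Scalar quantum field in an external gravitational field. \emph{J. Math. Phys.} 20:2549--2555, 1979.

\bibitem{DKVZ} A.~D. Dolgov, I.~B. Khriplovich, A.~I. Vainshtein, V.~I. Zakharov. Photonic chiral current and its anomaly in a gravitational field. \emph{Nucl. Phys. B} 315:138--152, 1989.

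\bibitem{FP} C.~J. Fewster, M.~J. Pfenning. A quantum weak energy inequality for spin-one fields in curved space-time. \emph{J. Math. Phys.} 44:4480--4513, 2003.

\bibitem{FNW} S.~A. Fulling, F.~J. Narcowich, R.~M. Wald. Singularity structure of the two-point function in quantum field theory in curved spacetime II. \emph{Ann. Phys.} 136:243--272, 1981.

\bibitem{GS} C.~G\'erard, T.~Stoskopf. Hadamard property of the in and out states for Dirac fields on asymptotically static spacetimes. arXiv:2108.11955.

\bibitem{GW} C.~G\'erard, M.~Wrochna. Hadamard property of the in and out states for Klein--Gordon fields on asymptotically static spacetimes. \emph{Ann. Henri Poincar\'e} 18:2715--2756, 2017.

\bibitem{Gibbons} G.~W. Gibbons. Spectral asymmetry and quantum field theory in curved spacetime. \emph{Ann. Phys.} 125:98--116, 1980.

\bibitem{H} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.

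\bibitem{LM} M.~L\"uscher, G.~Mack. Global conformal invariance in quantum field theory. \emph{Commun. Math. Phys.} 41:203--234, 1975.

\bibitem{Nenciu} G.~Nenciu. Linear adiabatic theory. Exponential estimates. \emph{Commun. Math. Phys.} 152:479--496, 1993.

\bibitem{Penrose} R.~Penrose. Any space-time has a plane wave as a limit. In \emph{Differential Geometry and Relativity}, 271--275. Reidel, 1976.

\bibitem{Reuter} M.~Reuter. Chiral anomaly of antisymmetric tensor fields. \emph{Phys. Rev. D} 37:1456--1463, 1988.

\bibitem{SV} H.~Sahlmann, R.~Verch. Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime. \emph{Rev. Math. Phys.} 13:1203--1246, 2001.

\bibitem{Shale} D.~Shale. Linear symmetries of free boson fields. \emph{Trans. Amer. Math. Soc.} 103:149--167, 1962.

\bibitem{SW} D.~Shen, M.~Wrochna. An index theorem on asymptotically static spacetimes with compact Cauchy surface. arXiv:2104.02816.

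\bibitem{Wald} R.~M. Wald. Existence of the S-matrix in quantum field theory in curved space-time. \emph{Ann. Phys.} 118:490--510, 1979.

\end{thebibliography}

\end{document}
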